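\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bF}{\overline{F}_\mu}
\newcommand{\Osc}{\mathrm{Osc}}

\begin{document}

\title[Weak Cheeger inequality for heavy tailed products]{A short proof of the weak Cheeger inequality for heavy tailed product measures and application to isoperimetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note deals with products of heavy tailed probability measures on the line. We give a short and self-contained proof, with smaller constants, of the weak Cheeger inequality of Cattiaux, Gozlan, Guillin and Roberto. It consists in differentiating along an explicit random path that joins two independent samples. Neither induction on the dimension nor semigroups are needed, and the Bobkov--Houdr\'e inequality for the exponential measure, on which the original proof relies, is obtained along the way. The optimal isoperimetric estimates follow.
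\end{abstract}

\maketitle

\section{Introduction, definitions and known results.}

Functional inequalities of $\mathbb{L}_1$ type are a standard way to study isoperimetry in high dimension. For a product measure $\mu^n$ they can be dimension free only if $\mu$ has exponential tails \cite{Tal}. When the tails are heavier, the question is how fast the inequalities deteriorate as $n$ grows.

Let us fix the vocabulary. The space $\R^n$ carries its Euclidean norm $|\cdot|$ and distance $d$, and $A_\varepsilon=\{x : d(x,A)\le\varepsilon\}$. For a probability measure $\nu$ on $\R^n$, the boundary measure of a Borel set and the isoperimetric profile are
$$
\nu^+(A)=\liminf_{\varepsilon\to0^+}\frac{\nu(A_\varepsilon\setminus A)}{\varepsilon},
\qquad
I_\nu(t)=\inf\{\nu^+(A) : \nu(A)=t\}.
$$
An absolutely continuous $\nu$ satisfies a \emph{weak Cheeger inequality} with rate $\beta$ if, for all bounded locally Lipschitz $f$,
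\begin{equation}\label{eq:def}
\int|f-m|\,d\nu\le\beta(s)\int|\nabla f|\,d\nu+s\,\Osc(f)\qquad\forall s>0 .
\end{equation}
Here $m$ is a median of $f$ and $\Osc(f)=\operatorname{ess\,sup}f-\operatorname{ess\,inf}f$. This is the $\mathbb{L}_1$ counterpart of the weak Poincar\'e inequality of R\"ockner and Wang \cite{RW}, and it is equivalent to a lower bound on $I_\nu$ \cite{Bob}.

Now let $\mu$ be a symmetric, absolutely continuous probability measure on $\R$ with distribution function $F_\mu$. Put $\bF=1-F_\mu$ and $J_\mu=F_\mu'\circ F_\mu^{-1}$. Assume that $\log\bF$ is convex on $\R^+$, as happens for densities proportional to $(1+|x|)^{-1-\alpha}$, $\alpha>0$, or to $e^{-|x|^p}$, $0<p\le1$. Cattiaux, Gozlan, Guillin and Roberto \cite[Section 3.2]{CGGR} proved that for all $n$ and all $s\in(0,1/2)$,
\begin{equation}\label{eq:cggr}
\int|f-m|\,d\mu^n\le\kappa_1\,\frac{s}{J_\mu(s)}\int|\nabla f|\,d\mu^n+\kappa_2\,ns\,\Osc(f),
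\end{equation}
with $\kappa_1=2\sqrt6\approx4.90$ and $\kappa_2=2(1+2\sqrt6)\approx11.80$. This is the central result of their paper on the isoperimetric problem. It gives the right dependence of $I_{\mu^n}$ on $n$, which the $\mathbb{L}_2$ methods of \cite{BCR} had missed. (Their Lyapunov function criteria are independent of it and are not discussed here.) We shall prove \eqref{eq:cggr}, under the same assumptions, with
$$
\kappa_1=\pi\sqrt2\approx4.44\qquad\text{and}\qquad\kappa_2=2 .
$$

\smallskip

The difficulty in \eqref{eq:cggr} is that the Euclidean length of the gradient appears in $\mathbb{L}_1$, so that working one coordinate at a time loses a factor $\sqrt n$. In \cite{CGGR} this is overcome by quoting the dimension free Cheeger inequality of Bobkov and Houdr\'e \cite{BH} for the two sided exponential measure, whose proof is an induction on the dimension for an auxiliary nonlinear inequality. The Cheeger inequality is then transported to $\mu^n$. As the transport map is in general not Lipschitz, a cut-off is needed and its gradient has to be estimated.

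Other routes are available. Gozlan, Roberto and Samson \cite{GRS} treat heavy tailed products on metric spaces by extending an approach of Bobkov. The Bobkov--Houdr\'e inequality can also be deduced from the spectral gap by semigroup gradient estimates \cite{Led,DM}. A general semigroup criterion for $\mathbb{L}_1$ inequalities on product spaces, in terms of derivatives of the heat kernel, was recently given by Fu and Gao \cite{FG}.

We replace these tools by one elementary fact: the minimum of two independent exponential variables is exponential, and is independent of which of the two attains it. From this ``exponential race'' we build a path between two independent logistic samples, along which the law is constant and the velocity is centered and independent of the position. The Cauchy--Schwarz inequality then produces the Euclidean norm in all dimensions at once. The cut-off is avoided by conditioning $\mu$ on an interval \emph{before} transporting. The scheme is as follows:
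$$
\begin{array}{ccc}
\text{Exponential race}&\Rightarrow&\text{Cheeger for the logistic product}\\
&&\Downarrow\\
\text{Weak Cheeger for }\mu^n&\Leftarrow&\text{Cheeger for $\mu^n$ on a cube}\\
\Downarrow&&\\
\text{Isoperimetry}&&
\end{array}
$$

Several ingredients are borrowed. Differentiating along a law preserving path between independent copies is the argument of Maurey and Pisier for the Gaussian measure \cite{Pis}, where the path is a rotation. Centered independent weights play the same role on the discrete cube in \cite{IVV}, and in \cite{FG}. The combination of two samples that we use is, after taking reciprocals, the one in the max-stable Mehler formula of Costac\`eque and Decreusefond \cite{CD}. Comparing measures on the line by monotone transport is classical \cite{BH,CGGR}, and passing from an inequality on a large set to a weak inequality goes back to \cite{RW}. What seems to be new is the observation that the race can stand in for the Gaussian rotation, together with the resulting proof of \eqref{eq:cggr}.

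\smallskip

Section \ref{sec:race} constructs the path and derives the Cheeger inequality. Section \ref{sec:weak} contains the proof of \eqref{eq:cggr}, followed by its isoperimetric form and some comments.

\section{From an exponential race to Cheeger inequalities.}\label{sec:race}

Our reference measure is the logistic law $\lambda$, defined by $\lambda(-\infty,z]=e^z/(1+e^z)$.

\begin{lemma}\label{lem:path}
There is a real process $(Z_t)_{t\in[0,1]}$ with Lipschitz paths such that
\begin{enumerate}
\item every $Z_t$ has law $\lambda$, and $Z_0$ and $Z_1$ are independent;
\item for every $t\in(0,1)$, the derivative $V_t=dZ_t/dt$ exists almost surely, is independent of $Z_t$, and has mean $0$ and variance $2/(t(1-t))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\xi,\eta$ be independent standard exponential variables, let $\tau=\eta/(\xi+\eta)\in(0,1)$, and set
$$
M_t=\min\Big(\frac{\xi}{1-t},\frac{\eta}{t}\Big)=
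\begin{cases}
\xi/(1-t)&\text{if }0\le t\le\tau,\\
\eta/t&\text{if }\tau\le t\le1.
\end{cases}
$$
Then $M_0=\xi$, $M_1=\eta$, and $t\mapsto\log M_t$ is Lipschitz on $[0,1]$. Fix $t\in(0,1)$. The two competing variables are exponential with rates $1-t$ and $t$, so for $x\ge0$,
$$
\P(M_t>x,\ t<\tau)=\int_x^\infty(1-t)e^{-(1-t)u}\,e^{-tu}\,du=(1-t)e^{-x},
$$
and likewise $\P(M_t>x,\ t>\tau)=te^{-x}$. Hence $M_t$ is standard exponential and is independent of
$$
\frac{d}{dt}\log M_t=\frac{\mathbf 1_{\{t<\tau\}}}{1-t}-\frac{\mathbf 1_{\{t>\tau\}}}{t},
$$
which has mean $0$ and variance $\frac1{1-t}+\frac1t=\frac1{t(1-t)}$.

Take an independent copy $\widetilde M$ of $M$ and put $Z_t=\log M_t-\log\widetilde M_t$. Since
$$
\P(Z_t>z)=\E\exp(-e^z\widetilde M_t)=\frac1{1+e^z},
$$
the law of $Z_t$ is $\lambda$. The other properties follow from those of $M$ and $\widetilde M$.
\end{proof}

\begin{proposition}[Cheeger inequality for products]\label{prop:cheeger}
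Let $\rho$ be an absolutely continuous probability measure on an open interval $U$. Assume that its distribution function $G$ satisfies $0<G<1$ on $U$ and, for some $L>0$,
\begin{equation}\label{eq:hyp}
G(1-G)\le L\,G'\qquad\text{a.e. on }U.
\end{equation}
Then, for every $n$ and every locally Lipschitz $f:\R^n\to\R$,
\begin{equation}\label{eq:cheeger}
\iint|f(x)-f(y)|\,d\rho^n(x)\,d\rho^n(y)\le\pi\sqrt2\,L\int|\nabla f|\,d\rho^n .
\end{equation}
\end{proposition}

\begin{proof}
We begin with $\lambda^n$. Let $Z_t\in\R^n$ now have as coordinates $n$ independent copies of the process of Lemma \ref{lem:path}, and let $V_t$ be its velocity. If $g:\R^n\to\R$ is locally Lipschitz, then $t\mapsto g(Z_t)$ is Lipschitz on $[0,1]$. For each $t\in(0,1)$, its derivative is almost surely $\nabla g(Z_t)\cdot V_t$, because $Z_t$ has a density and $g$ is differentiable almost everywhere. The vector $V_t$ is independent of $Z_t$ and has independent centered coordinates, so
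$$
\E\big[(\nabla g(Z_t)\cdot V_t)^2\,\big|\,Z_t\big]=\frac{2}{t(1-t)}\,|\nabla g(Z_t)|^2 .
$$
By Fubini's theorem and the conditional Cauchy--Schwarz inequality,
\begin{equation}\label{eq:logistic}
\begin{aligned}
\E|g(Z_1)-g(Z_0)|&\le\int_0^1\E|\nabla g(Z_t)\cdot V_t|\,dt\\
&\le\int_0^1\sqrt{\frac{2}{t(1-t)}}\;\E|\nabla g(Z_t)|\,dt
=\pi\sqrt2\int|\nabla g|\,d\lambda^n .
\end{aligned}
\end{equation}

We turn to $\rho$. The function $S=\log\frac{G}{1-G}$ is locally absolutely continuous and maps $U$ onto $\R$, and \eqref{eq:hyp} says that $S'\ge1/L$ a.e. So $T=S^{-1}$ is increasing and $L$-Lipschitz. It sends $\lambda$ to $\rho$, since $\lambda(-\infty,S(x)]=G(x)$. Write $T_n(z)=(T(z_1),\dots,T(z_n))$ and $g=f\circ T_n$. As $\rho^n$ has a density, $f$ is differentiable at $T_n(z)$ for $\lambda^n$-almost every $z$, and therefore $|\nabla g|\le L\,|\nabla f|\circ T_n$ a.e. For this $g$, \eqref{eq:logistic} gives \eqref{eq:cheeger}.
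\end{proof}

\begin{remark}
The two sided exponential measure has $G'=\min(G,1-G)$, so it satisfies \eqref{eq:hyp} with $L=1$. The left hand side of \eqref{eq:cheeger} is at least $\int|f-m|\,d\rho^n$. We have thus reproved the inequality of \cite{BH} used in \cite{CGGR}, with $\pi\sqrt2$ in place of $2\sqrt6$. We do not claim that this constant is the best available; see \cite{DM} for finer semigroup estimates. \hfill$\diamondsuit$
\end{remark}

\section{Weak Cheeger inequalities and isoperimetry.}\label{sec:weak}

\subsection{Weak Cheeger inequality via conditioning}

Let $\mu$ be symmetric and absolutely continuous, with $\log\bF$ convex on $\R^+$. The function $-\log\bF$ is concave and tends to $+\infty$, so its left derivative $h$, the hazard rate, is positive and non-increasing on $(0,\infty)$. By symmetry,
\begin{equation}\label{eq:hazard}
F_\mu'(x)=h(|x|)\,\bF(|x|)\quad\text{a.e.},
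\qquad
\frac{J_\mu(s)}{s}=h\big(\bF^{\,-1}(s)\big),\quad 0<s<\tfrac12 .
\end{equation}
At the countably many points where $h$ jumps, we take the second formula as the definition of $J_\mu$. This selects the larger of the two one sided derivatives, so the theorem below holds with either convention. Note also that $J_\mu(s)/s$ is non-decreasing on $(0,1/2)$.

\begin{theorem}\label{thm:main}
Let $\mu$ be a symmetric, absolutely continuous probability measure on $\R$ such that $\log\bF$ is convex on $\R^+$. Let $n\ge1$, and let $f:\R^n\to\R$ be bounded and locally Lipschitz, with median $m$ under $\mu^n$. Then
$$
\int|f-m|\,d\mu^n\le\pi\sqrt2\,\frac{s}{J_\mu(s)}\int|\nabla f|\,d\mu^n+2ns\,\Osc(f)\qquad\forall s\in(0,1/2).
$$
\end{theorem}

\begin{proof}
Let $r>0$ satisfy $\bF(r)=s$, and let $\rho$ be $\mu$ conditioned on $U=(-r,r)$. On $U$, its distribution function is $G=(F_\mu-s)/(1-2s)$. By \eqref{eq:hazard}, for almost every $x\in U$,
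$$
G(x)(1-G(x))\le\min(G(x),1-G(x))=\frac{\bF(|x|)-s}{1-2s}\le\frac{G'(x)}{h(|x|)}\le\frac{G'(x)}{h(r)} .
$$
So Proposition \ref{prop:cheeger} applies with $L=1/h(r)=s/J_\mu(s)$. Set $c=\int f\,d\rho^n$. Since $\rho^n$ is a constant multiple of the restriction of $\mu^n$ to $U^n$, Jensen's inequality and \eqref{eq:cheeger} give
$$
\int_{U^n}|f-c|\,d\mu^n\le\pi\sqrt2\,\frac{s}{J_\mu(s)}\int_{U^n}|\nabla f|\,d\mu^n .
$$
The complement of $U^n$ has measure at most $2ns$, and $|f-c|\le\Osc(f)$ almost everywhere. Hence
$$
\int_{\R^n\setminus U^n}|f-c|\,d\mu^n\le2ns\,\Osc(f).
$$
Add the two bounds and use $\int|f-m|\,d\mu^n\le\int|f-c|\,d\mu^n$.
\end{proof}

\subsection{Application: the isoperimetric profile of $\mu^n$}

The passage from functions to sets is standard (see \cite{Bob}). We include it so that nothing has to be quoted.

\begin{corollary}\label{cor:iso}
Let $\mu$ be as in Theorem \ref{thm:main}, and let $A\subset\R^n$ be a Borel set with $a=\min(\mu^n(A),1-\mu^n(A))>0$. Then
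$$
(\mu^n)^+(A)\ge\frac{\sqrt2}{\pi}\,n\,J_\mu\Big(\frac{a}{4n}\Big).
$$
\end{corollary}

\begin{proof}
We may assume that $(\mu^n)^+(A)<\infty$. Let $f_\varepsilon=\max(1-d(\cdot,A)/\varepsilon,0)$ and $\delta_\varepsilon=\mu^n(A_\varepsilon\setminus A)$. Both $|f_\varepsilon-\mathbf 1_A|$ and $\varepsilon|\nabla f_\varepsilon|$ are bounded a.e. by the indicator of $A_\varepsilon\setminus A$. Since $\int|\mathbf 1_A-c|\,d\mu^n\ge a$ for every real $c$, Theorem \ref{thm:main} applied to $f_\varepsilon$ yields
$$
a-\delta_\varepsilon\le\pi\sqrt2\,\frac{s}{J_\mu(s)}\,\frac{\delta_\varepsilon}{\varepsilon}+2ns .
$$
Take $s=a/(4n)$, and let $\varepsilon\to0$ along a sequence for which $\delta_\varepsilon/\varepsilon\to(\mu^n)^+(A)$.
\end{proof}

Because $J_\mu(s)/s$ is non-decreasing, this implies the lower bound $\frac{n\kappa_2}{\kappa_1}J_\mu\big(\frac{a}{2n\kappa_2}\big)$ of \cite{CGGR}, where $\kappa_1=2\sqrt6$ and $\kappa_2=2(1+2\sqrt6)$.

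\begin{remark}\label{rem:sharp}
Only the two numerical constants in Corollary \ref{cor:iso} can be improved. Suppose for simplicity that $\mu$ has a continuous density and that $n\ge2$. Given $a\in(0,1/2]$, define $s$ and $r$ by $(1-s)^n=1-a$ and $\bF(r)=s$. The set $\{\max_i x_i\ge r\}$ has measure $a$. Both it and its complement have boundary measure at most $(F_\mu^n)'(r)\le nJ_\mu(s)$. Since $s\le-\frac1n\log(1-a)\le2a/n$, we get for $t\in\{a,1-a\}$
$$
\frac{\sqrt2}{\pi}\,n\,J_\mu\Big(\frac{a}{4n}\Big)\le I_{\mu^n}(t)\le n\,J_\mu\Big(\frac{2a}{n}\Big).
$$
\hfill$\diamondsuit$
\end{remark}

\begin{example}[Cauchy distributions]
For $d\mu(x)=\frac\alpha2(1+|x|)^{-1-\alpha}dx$ with $\alpha>0$, one finds $J_\mu(s)=\alpha2^{1/\alpha}s^{1+1/\alpha}$ on $(0,1/2]$. So for $n\ge2$ the profile $I_{\mu^n}(t)$ is comparable to $n^{-1/\alpha}\min(t,1-t)^{1+1/\alpha}$, with constants depending only on $\alpha$. \hfill$\diamondsuit$
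\end{example}

\subsection{Further comments}

Symmetry and convexity served only to check \eqref{eq:hyp} for the conditioned measure. Let $\mu$ be any probability measure on $\R$ with a continuous positive density, and suppose that it satisfies \eqref{eq:def} with rate $\beta$. Testing on Lipschitz approximations of indicators of half-lines gives
$$
\min(F_\mu,1-F_\mu)-s\le\beta(s)\,F_\mu' .
$$
Hence, for $s\in(0,1/2)$, the measure $\mu$ conditioned on $\{s<F_\mu<1-s\}$ satisfies \eqref{eq:hyp} with $L=\beta(s)$. The proof of Theorem \ref{thm:main} then shows that $\mu^n$ satisfies \eqref{eq:def} with rate $\pi\sqrt2\,\beta(s/(2n))$. On the line, this is an $\mathbb{L}_1$ analogue of the tensorization of weak Poincar\'e inequalities proved in \cite{BCR}.

\end{document}
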